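\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Wreath products generated by bireversible automata}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\maketitle

\begin{abstract}
We study which wreath products $A\wr B$, with $A$ non-trivial and $B$ infinite, are generated by bireversible automata. The group $A$ must be finite abelian, and every such $A$ occurs when $B$ is finitely generated and virtually free. If $A$ has no characteristic subgroup of order $2$, we characterize all possible $B$. In particular, a one-ended $B$ occurs exactly when it is itself generated by a bireversible automaton. We show that this characterization fails for every other $A$. It follows that bireversible automata generate solvable groups of every derived length, but neither $\Z\wr\Z$ nor $\Z_n\wr\Z^d$ with $d\ge 2$.

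\vspace{0.2cm}\textit{2020 Mathematics Subject Classification}: 20F65, 20E22, 20E08, 20M35
\end{abstract}

\section{Introduction}

An invertible finite automaton generates a group of automorphisms of a rooted tree, and a basic problem is to find out which groups appear in this way. Wreath products have long served as a test case. Grigorchuk and \.{Z}uk \cite{GZ} realized the lamplighter group $\Z_2\wr\Z$, and Silva and Steinberg \cite{SiS} realized $A\wr\Z$ for every finite abelian group $A$. Self-similar actions are now known for $A\wr\Z^d$, for $\Z\wr\Z$ and for many other wreath products \cite{BS,DSS,DOS,ADO}.

An automaton is bireversible if it remains an automaton under every sequence of inversions and dualizations. We call a group \emph{bireversible} if it is generated by a finite automaton of this kind. These automata describe commensurators of free groups in automorphism groups of trees \cite{MNS} and lattices in products of two trees \cite{GM}. Few bireversible groups have been identified. They include the free groups of finite rank at least $3$ \cite{VV,SVV}, some groups with property (T) \cite{GM}, and the metabelian arithmetic groups recently found by Caprace and Vast \cite{CV}. Obstructions were obtained by Klimann \cite{Kl} and Francoeur \cite{F2}.

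The first bireversible lamplighter group, $\Z_3\wr\Z$, is due to Bondarenko, D'Angeli and Rodaro \cite{BDR}. Ahmed and Savchuk \cite{AS} added $\Z_2^2\wr\Z$. Skipper and Steinberg \cite{SkS} treated $A\wr\Z$ for finite abelian $A$ under a restriction on the Sylow $2$-subgroup, and Francoeur \cite{F1} removed the restriction. In all these results the acting group is $\Z$.

Here we consider the restricted wreath product $A\wr B$ for an arbitrary infinite group $B$. A \emph{bireversible action} of a group is a finite-state self-similar action, possibly unfaithful, whose section maps $g\mapsto g|_x$ are injective (see Section~\ref{sec_prelim}). A finitely generated group is bireversible exactly when it has a faithful bireversible action. We call a finitely generated group \emph{piecewise bireversible} if it is the fundamental group of a finite graph of groups with finite edge groups and has a bireversible action that is faithful on each vertex group. This class contains the bireversible groups and the finitely generated virtually free groups, and it is closed under free products. Its one-ended members are the one-ended bireversible groups.

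We call a finite abelian group \emph{exceptional} if it has a characteristic subgroup of order $2$. For example, $\Z_2$ is exceptional, while groups of odd order and groups of the form $A\times A$ are not. Our main result is the following.

\begin{theorem}\label{thm_main}
Let $A$ be a non-trivial group and $B$ an infinite group.
\begin{enumerate}
\item If $A\wr B$ is bireversible, then $A$ is finite abelian and $B$ is piecewise bireversible.
\item Conversely, if $A$ is finite abelian and not exceptional, and $B$ is piecewise bireversible, then $A\wr B$ is bireversible.
\item If $A$ is any finite abelian group and $B$ is finitely generated and virtually free, then $A\wr B$ is bireversible.
\end{enumerate}
\end{theorem}

The groups realized in \cite{BDR,AS,SkS,F1} form the case $B=\Z$ of the third statement. Our automata are larger than theirs, and we make no claim about self-duality. We record two consequences.

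\begin{corollary}\label{cor_nilpotent}
Let $A$ be non-trivial and let $B$ be infinite and virtually nilpotent. Then $A\wr B$ is bireversible if and only if $A$ is finite abelian and $B$ is virtually cyclic.
\end{corollary}

\begin{corollary}\label{cor_solvable}
There are solvable bireversible groups of every derived length.
\end{corollary}

In view of \cite{F1}, one might expect the restriction on $A$ in the second statement to be removable. In fact it cannot be weakened at all.

\begin{theorem}\label{thm_exceptional}
Let $F$ be the free group of rank $3$. The group $F\times F$ is bireversible, but $A\wr(F\times F)$ is not bireversible for any exceptional group $A$.
\end{theorem}

For exceptional $A$, the class of possible groups $B$ therefore contains the virtually free ones and is strictly smaller than the class of piecewise bireversible groups. We do not determine it.

Some of our methods have precedents. Intransitive alphabets, transport of lamps by sections and arguments by minimal support appear in \cite{BS,DSS,DOS,ADO}, where bireversibility is not required. Viewing section maps as commensurating automorphisms of a Cayley graph goes back to \cite{MNS,F2}. The role of one-endedness is close in spirit to the rigidity theorem of Genevois and Tessera \cite{GT}.

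\section{Preliminaries}\label{sec_prelim}

Let $X$ be a finite alphabet and $X^{*}$ the set of finite words over $X$. An automaton assigns to each of its finitely many states $s$ and each letter $x$ an output letter $x^s$ and a new state $s|_x$. It is invertible if all maps $x\mapsto x^s$ are bijective. The states then generate a group acting on $X^{*}$ from the right by the rule
\begin{equation}\label{eqn_action}
(xv)^s=x^s\,v^{s|_x},\qquad x\in X,\ v\in X^{*}.
\end{equation}
An invertible automaton is bireversible if and only if, for each $x$, the map $s\mapsto s|_x$ permutes the states both in the automaton and in its inverse.

A \emph{self-similar action} of a group $G$ consists of a right action on $X$ and maps $\varphi_x:G\to G$, $\varphi_x(g)=g|_x$, such that
\begin{equation}\label{eqn_cocycle}
(gh)|_x=g|_x\,h|_{x^g}.
\end{equation}
Rule (\ref{eqn_action}) extends the action to $X^{*}$, and the sections at words are given by $g|_{xv}=(g|_x)|_v$. The words \emph{kernel} and \emph{faithful} refer to the action on $X^{*}$. The kernel is closed under sections, and it contains every subset of $G$ that is closed under sections and fixes all letters. The action is \emph{bireversible} if all $\varphi_x$ are injective and each element has finitely many sections. Several self-similar actions of $G$ can be combined by taking the disjoint union of the alphabets.

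The edges of our Cayley graphs join $g$ to $gs$, so that the group acts on them from the left.

\begin{lemma}\label{lem_basic}
Let $G$ be a finitely generated group with a bireversible action. Every finite subset of $G$ lies in a finite generating set $S=S^{-1}\ni 1$ that is permuted by all $\varphi_x$. Each $\varphi_x$ is an automorphism of the corresponding Cayley graph and fixes $1$. Moreover, a finitely generated group is bireversible if and only if it has a faithful bireversible action.
\end{lemma}
\begin{proof}
By (\ref{eqn_cocycle}) we have $1|_v=1$ and $(g|_v)^{-1}=g^{-1}|_{v^g}$. So we may take for $S$ the set of all sections of a sufficiently large finite symmetric generating set containing $1$. The injective map $\varphi_x$ permutes $S$, and hence sends $gS$ onto $\varphi_x(g)S$ for every $g$. It is therefore an automorphism of the Cayley graph. The set $S$ is the set of states of an automaton that coincides with its own inverse, and this automaton is bireversible. It generates $G$ if the action is faithful.

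Conversely, let $G$ be generated by a bireversible automaton, and let $S\subset G$ consist of $1$, the states and their inverses. Then $\varphi_x(S)=S$ for all $x$, and induction with (\ref{eqn_cocycle}) gives $\varphi_x(S^n)=S^n$. Thus $\varphi_x$ permutes each of the finite sets $S^n$.
\end{proof}

New letters will come from the following construction. Let $G_0\le G$ have finite index, and let $\Phi:G\to G$ be an injective map with $\Phi(g_0g)=\Phi(g_0)\Phi(g)$ for all $g_0\in G_0$ and $g\in G$. Then $G$ acts on the alphabet of cosets $G_0k$, and
\begin{equation}\label{eqn_induced}
g|_{G_0k}=\Phi(k)^{-1}\Phi(kg)
\end{equation}
gives well-defined injective maps satisfying (\ref{eqn_cocycle}). If $\Phi$ is the identity, then $g|_{G_0k}=g$, and we call these letters \emph{inert}.

We can now justify the examples from the introduction. A finitely generated virtually free group is the fundamental group of a finite graph of finite groups, and these act faithfully on the inert letters given by a free normal subgroup of finite index. Given bireversible actions of $B_1$ and $B_2$, let each group fix the letters $x$ of the other one, with $g|_x=g$. This defines bireversible actions of $B_1\times B_2$ and of $B_1*B_2$; in the free product, sections are taken syllable by syllable. So direct products of bireversible groups are bireversible, and free products of piecewise bireversible groups are piecewise bireversible. Finally, a one-ended group equals a vertex group in each of its splittings over finite groups.

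A \emph{cut} of a finitely generated group $B$ is a subset $D$ with finitely many boundary edges in a Cayley graph. Equivalently, the symmetric difference of $D$ and $Db$ is finite for each $b\in B$. An infinite group is one-ended if all its cuts are finite or cofinite. A \emph{half-tree} of a tree is one of the two components left by deleting an edge.

\begin{lemma}\label{lem_tree}
Let $Y$ be a locally finite Cayley graph of $B$, and let $D_1,\ldots,D_r$ be cuts. There are a tree $T$, on which $\Aut(Y)$ acts without inversions, and an $\Aut(Y)$-equivariant map $p$ from $B$ to the vertices of $T$ such that:
\begin{enumerate}
\item The preimage of each half-tree is a non-empty proper cut. The group $B$ has finite edge stabilizers and finitely many orbits of edges in $T$.
\item If $b\in B$ fixes a vertex of $T$, then each left translate of each $D_i$ meets $\langle b\rangle$ in a finite or cofinite subset of $\langle b\rangle$.
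\end{enumerate}
\end{lemma}
\begin{proof}
We use the structure tree theorem of Dicks and Dunwoody \cite[Theorem~II.2.20]{DD}; see also \cite{TW}. For every $k$ it provides an $\Aut(Y)$-tree $T$ and an equivariant map $p$ such that the preimages of half-trees are non-empty proper cuts, and every cut with at most $k$ boundary edges is a finite Boolean combination of these preimages. Take $k$ large enough for all $D_i$, and subdivide $T$ to remove inversions.

The stabilizer in $B$ of an edge of $T$ preserves a finite non-empty set of edges of $Y$, so it is finite. Every edge of $T$ lies in a translate of a segment $[p(1),p(s)]$ with $s$ a generator, so there are finitely many orbits.

Let $b$ fix a vertex $v$. If an edge $e$ separates $p(b^i)$ from $v$, then $b^{-i}e$ lies in $[v,p(1)]$, which happens for finitely many elements $b^i$. So the preimage of any half-tree meets $\langle b\rangle$ in a finite or cofinite set. This property passes to Boolean combinations.
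\end{proof}

Let $A$ be abelian, written additively. Then $A\wr B=M\rtimes B$, where $M$ is the group of finitely supported functions $B\to A$ and $(b\cdot m)(g)=m(b^{-1}g)$. We write the elements as $mb$, call $m(g)$ the \emph{lamp} of $mb$ at $g$, and put $\pi(mb)=b$. The function with value $a$ at $g$ and $0$ elsewhere is denoted by $a\delta_g$.

\begin{lemma}\label{lem_cocycles}
Let $A$ be finite abelian, let $B$ be finitely generated, and let $B'\le B$ have finite index. Suppose that $\zeta:B'\to M$ satisfies $\zeta(cc')=\zeta(c)+c\cdot\zeta(c')$. Then there is a function $\mu:B\to A$ with $\zeta(c)=(c-1)\cdot\mu$ for all $c\in B'$. For $t\in B$ and $a\in A$, the set $\{c\in B':\mu(c^{-1}t)=a\}$ is the intersection of $B'$ with a cut of $B$. If $B$ is one-ended, then there is exactly one choice of $\mu$ in $M$.
\end{lemma}
\begin{proof}
Let $U\ni 1$ be a set of representatives of the cosets $B't$. The function defined by $\mu(c^{-1}t)=\zeta(c)(t)$, for $c\in B'$ and $t\in U$, satisfies the required equation. Since each $(c-1)\cdot\mu$ has finite support, the set $D$ in the statement is a cut of $B'$. Then $DU$ is a cut of $B$. If $B$ is one-ended, it follows that $\mu$ is constant outside a finite set on each coset $B't$. Subtracting a $B'$-invariant function, we get $\mu\in M$. This choice is unique because an infinite subgroup fixes no non-zero element of $M$.
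\end{proof}

\begin{lemma}\label{lem_exceptional}
A finite abelian group $A$ is exceptional if and only if $\Aut(A)$ fixes a non-zero element. In this case $kA$ has order $2$ for some integer $k$.
\end{lemma}
\begin{proof}
A fixed element $z\neq0$ satisfies $z=-z$, which gives the first claim. Write the Sylow $2$-subgroup as a sum of cyclic groups, and let $\langle c\rangle$ be a summand of the largest order $2^n$. If $\langle c'\rangle$ is another summand, of order $2^j$, then the automorphism $c'\mapsto c'+2^{n-j}c$ shows that the $c'$-coordinate of $z$ is zero. Hence $z=2^{n-1}c$, and so only one summand has order $2^n$. Take for $k$ half the exponent of $A$.
\end{proof}

We also use two known results. By Gruenberg \cite{Gr}, free products of residually finite groups are residually finite, and if $A\wr B$ is residually finite with $B$ infinite, then $A$ is abelian. By Klimann \cite{Kl}, a bireversible group with an element of infinite order has exponential growth.

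\section{Proof of Theorem~\ref{thm_main}}\label{sec_main}

\paragraph{Construction of the automata.}
Let $A$ be a non-trivial finite abelian group, $B$ an infinite piecewise bireversible group, and $G=A\wr B$. Fix an action of $B$ over $X$ as in the definition. If $B$ is virtually free, choose it with inert letters only. Write $\psi_v(b)=b|_v$. Let $K_j$ be the pointwise stabilizer of $X^j$, so that $N=\bigcap_jK_j$ is the kernel. Let $S$ be a generating set from Lemma~\ref{lem_basic} and $Y$ the Cayley graph. Given a tree $T$ as in Lemma~\ref{lem_tree}, we denote by $T_g$ the convex hull of $p(gS)$. It is a finite subtree containing $p(g)$, and it depends $\Aut(Y)$-equivariantly on $g$.

\begin{lemma}\label{lem_disjoint}
After adding inert letters to $X$, we can choose $T$ so that $T_{ng}\cap T_g=\emptyset$ for all $g\in B$ and $1\ne n\in N$.
\end{lemma}
\begin{proof}
Pull back the half-trees of the Bass--Serre tree of the given splitting by an orbit map. This gives finitely many cuts up to translation, and we apply Lemma~\ref{lem_tree} to them. An element $1\neq n\in N$ acts hyperbolically on the Bass--Serre tree, so one of the translates divides $\langle n\rangle$ into two infinite parts. Hence $N$ acts freely on $T$.

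Some $K_j$ meets all edge stabilizers of $T$ trivially. It is then a free product of a free group and of subgroups of vertex stabilizers. The latter embed in the residually finite group $B/N$. So $K_j$, and hence $B$, is residually finite. Choose a subgroup $B'$ of finite index in which no non-trivial element sends an edge of $T_1$ to an edge of $T_1$.

For a $B'$-orbit of unoriented edges, the parity of the number of its edges in $[v,bv]$ defines a homomorphism $B'\to\Z_2$ that does not depend on the vertex $v$. Let $B''$ be the intersection of the kernels over all orbits meeting $T_1$. Suppose that $b\in B''$ and $v,bv\in T_1$. The segment $[v,bv]$ contains at most one edge from each orbit, so $bv=v$. Now add the cosets of $B''$ as inert letters. The new kernel $N$ lies in $B''$ and acts freely on $T$. This proves the claim for $g=1$, and the general case follows because $N$ is normal.
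\end{proof}

For an edge $e$ of $T$ put $B(e)=\{g\in B: e\subset T_g\}$. This set is finite and non-empty by Lemma~\ref{lem_tree}, and its elements are distinct modulo $N$ by Lemma~\ref{lem_disjoint}. Since there are finitely many orbits of edges, we can fix $\ell\ge1$ such that the elements of each $B(e)$ are distinct modulo $K_\ell$. Put $B_0=K_{\ell+1}$, and let $M_0\le M$ consist of the functions with zero sum on every coset of $B_0$. Then $G_0=M_0B_0$ is a normal subgroup of finite index in $G$. We let $G$ act on letters of three types.

\medskip\noindent\textit{Type I.} These are the cosets of $G_0$, taken as inert letters.

\medskip\noindent\textit{Type II.} These are the pairs $(x,\theta)$, where $x\in X$ and $\theta:X\to\Aut(A)$ is any function. Define an automorphism $L_{x,\theta}$ of $M$ by $L_{x,\theta}(a\delta_g)=\theta(x^g)(a)\,\delta_{\psi_x(g)}$, and put
\[
(x,\theta)^{mb}=(x^b,\theta),\qquad (mb)|_{(x,\theta)}=L_{x,\theta}(m)\,\psi_x(b).
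\]
The section maps are injective. They satisfy (\ref{eqn_cocycle}) because $L_{x,\theta}(b\cdot m)=\psi_x(b)\cdot L_{x^b,\theta}(m)$.

\medskip\noindent\textit{Type III.} For an oriented edge $e$ of $T$, let $\chi_e(h)=1$ if $p(h)$ lies in the half-tree to which $e$ points, and $\chi_e(h)=0$ otherwise. Consider a triple $(e,g,J)$, where $g\in B(e)$ and $J$ is a coset of $B_0$ disjoint from $B(e)$. Note that $J$ is also disjoint from $B(ue)$ for $u\in B_0$. For $b\in B$ define an endomorphism of $M$ by
\begin{equation}\label{eqn_E}
E_b(m)=\sum_{u\in B_0}\ \sum_{h\in J}\bigl(\chi_{ue}(h)-\chi_{ue}(b)\bigr)\,m(h)\,\delta_{ug}.
\end{equation}
The sum is finite, since a non-zero term requires $ue$ to lie between $p(h)$ and $p(b)$. The function $E_b(m)$ vanishes on $J$, so $E_b^2=0$. Hence
\[
\Phi(mb)=\bigl(m+E_b(m)\bigr)\,b
\]
is a bijection of $G$. We have $E_{ub}(u\cdot m)=u\cdot E_b(m)$ for $u\in B_0$. For $m\in M_0$ the function $E(m)=E_b(m)$ does not depend on $b$. It is supported in $B_0g$, and
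\begin{equation}\label{eqn_E0}
E(m)(ug)=\sum_{h\in J}\chi_{ue}(h)\,m(h),\qquad u\in B_0.
\end{equation}
These facts give $\Phi(g_0k)=\Phi(g_0)\Phi(k)$ for $g_0\in G_0$ and $k\in G$. The map $\Phi$ depends only on the $B_0$-orbit of the triple. For each of these finitely many orbits we take a copy of the set of cosets of $G_0$, with the sections (\ref{eqn_induced}).

\begin{lemma}\label{lem_finite_state}
The action of $G$ over the letters of types I--III is bireversible.
\end{lemma}
\begin{proof}
It remains to check that each element has finitely many sections. Let $Z$ be the convex hull of $p(S^n)$, and let $D$ be the union of $S^n$ and of all $B(e)$ with $e\subset Z$. The set $D$ is finite and invariant under all $\psi_x$, and $T_h$ meets $Z$ for every $h\in D$. The finite sets
\[
Q_n=\{mb:\ \supp m\subset D,\ b\in S^n\}
\]
exhaust $G$, and they are closed under sections of types I and II. For type III, the section of $mb\in Q_n$ at the coset of $m'b'$ is
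\[
\Bigl(m+b'^{-1}\cdot\bigl(E_{b'b}(m')-E_{b'}(m')+E_{b'b}(b'\cdot m)\bigr)\Bigr)\,b.
\]
By (\ref{eqn_E}), only edges $ue$ between $p(b')$ and $p(b'b)$ contribute to $E_{b'b}(m')-E_{b'}(m')$, and they lie in $b'Z$. An edge $ue$ contributing to $E_{b'b}(b'\cdot m)$ separates $p(b'b)$ from $p(h)$ for some $h\in J\cap b'D$. It therefore lies in the subtree $b'Z\cup T_h$. Since $h\notin B(ue)$, it lies in $b'Z$. In both cases $ug\in B(ue)\subset b'D$, so the section belongs to $Q_n$.
\end{proof}

\begin{lemma}\label{lem_faithful}
If $A$ is not exceptional or $B$ is virtually free, then this action is faithful.
\end{lemma}
\begin{proof}
Suppose that the kernel is non-trivial, and let $W$ be its intersection with $M$. If $mb$ is in the kernel, then so is its commutator $(b-1)\cdot a\delta_1$ with $a\delta_1$. Hence $W\neq0$. The three types of letters show that $W\le M_0$ and that $W$ is invariant under all the maps $L_{x,\theta}$ and $E$.

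Consider the pairs $(m,Z)$ in which $0\ne m\in W$ and $Z$ is a finite subtree meeting $T_h$ for every $h\in\supp m$. Call a pair \emph{minimal} if $Z$ has the least possible number of vertices and, subject to this, $\supp m$ has the least possible size. If $(m,Z)$ is minimal, then so is $(L_{x,1}(m),\psi_x(Z))$, where $1$ is the constant function with value the identity. Doing this for the successive letters of $w\in X^{*}$ will be called \emph{moving the pair by $w$}.

We claim that \emph{in a minimal pair, two points of $\supp m$ that are congruent modulo $B_0$ are congruent modulo $N$.} If $B$ is virtually free, then all letters of $X$ are inert and $B_0=N$. Otherwise $A$ is not exceptional. Suppose that $h,h'\in\supp m$ are distinct modulo $N$. They act differently on some word. After moving the pair by a prefix of this word, we may assume that $x^h\ne x^{h'}$ for a letter $x$. By Lemma~\ref{lem_exceptional}, some $\alpha\in\Aut(A)$ moves $m(h)$. Let $\theta$ equal $\alpha$ at $x^h$ and the identity elsewhere. The support of $L_{x,\theta}(m)-L_{x,1}(m)\in W$ lies in $\psi_x(\supp m)$, contains $\psi_x(h)$ and omits $\psi_x(h')$. This contradicts minimality and proves the claim.

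Take a minimal pair $(m,Z)$. If $Z$ is a single vertex, then the points of $\supp m$ are distinct modulo $N$ by Lemma~\ref{lem_disjoint}. By the claim they are distinct modulo $B_0$, contrary to $m\in M_0$. So $Z$ has a leaf $v$, with an edge $e\subset Z$ pointing to $v$. By minimality there is $h\in\supp m$ with $T_h\cap Z=\{v\}$. Then $h\notin B(e)$, and by Lemma~\ref{lem_disjoint} no element of $B(e)$ is congruent to $h$ modulo $N$.

We next arrange that $B_0h\cap B(e)=\emptyset$. Suppose that $g\in B_0h\cap B(e)$. Let $j\ge\ell+1$ be the largest integer for which $g$ and $h$ are congruent modulo $K_j$. Take a word of length $j+1$ on which they differ, and let $w$ be its prefix of length $j-\ell$. Then $\psi_w(h)$ and $\psi_w(g)$ are congruent modulo $K_\ell$ but not modulo $K_{\ell+1}$. By the choice of $\ell$, no other element of $B(\psi_w(e))$ is congruent to $\psi_w(h)$ even modulo $K_\ell$. So it suffices to move the pair, together with $v$, $e$ and $h$, by $w$.

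Now choose any $g\in B(e)$, put $J=B_0h$, and let $E$ correspond to $(e,g,J)$. We have $\chi_e(h)=1$. If $h'\in J\cap\supp m$ and $\chi_e(h')=1$, then $v\in T_{h'}$, because $T_{h'}$ meets $Z$. The claim and Lemma~\ref{lem_disjoint} then give $h'=h$. By (\ref{eqn_E0}), $E(m)(g)=m(h)\neq0$.

On the other hand, let $u\in B_0$ and $ue\not\subset Z$. For $h'\in J\cap\supp m$ the subtree $T_{h'}$ meets $Z$ and does not contain $ue$. So $\chi_{ue}$ is constant on $J\cap\supp m$, and $E(m)(ug)=0$ because $m\in M_0$. Thus, for every $k\in\supp E(m)$, the subtree $T_k$ contains an edge of $Z$, and hence a vertex of $Z$ other than $v$. The pair formed by $E(m)$ and $Z$ with the leaf $v$ removed contradicts minimality.
\end{proof}

\paragraph{Necessary conditions.}
Now assume that $G=A\wr B$ has a faithful bireversible action over $X$, where $A$ is non-trivial and $B$ is infinite. Then $G$ is finitely generated and residually finite. Hence $A$ is finitely generated and abelian, and $B$ is finitely generated and residually finite.

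Fix $0\ne a\in A$ and a generating set $S\ni a\delta_1$ of $G$ as in Lemma~\ref{lem_basic}. Let $\Lambda$ be the Cayley graph, and let $\Gamma\le\Aut(\Lambda)$ be generated by $G$ and the maps $\varphi_x$. If $x^g=x$, then $\varphi_xg\varphi_x^{-1}=g|_x$ in $\Gamma$. So $\varphi_x$ conjugates the stabilizer of $x$ to a subgroup of $G$. This subgroup has finitely many orbits of vertices, and thus has finite index. It follows that $G\cap\gamma G\gamma^{-1}$ has finite index in both $G$ and $\gamma G\gamma^{-1}$ for every $\gamma\in\Gamma$.

We need two observations about paths in $\Lambda$. Let $R\subset B$ be the union of the sets $\supp m$ with $mb\in S$.
\begin{itemize}
\item[(P1)] Along an edge starting at $g$, the lamp at $y$ can change only if $\pi(g)\in yR^{-1}$.
\item[(P2)] If $1=g_0,g_1,\ldots,g_n$ is a path and $m=(1-\pi(g_n))\cdot a\delta_1$, then
\[
1,\ a\delta_1g_0,\ \ldots,\ a\delta_1g_n,\ mg_n,\ \ldots,\ mg_0
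\]
is a path from $1$ to $m$.
\end{itemize}

\begin{lemma}\label{lem_blocks}
Let $\overline{M}$ be the normal closure of $M$ in $\Gamma$. There is a finite subgroup $C\le B$ such that the $\overline{M}$-orbits of vertices are the left cosets of $\pi^{-1}(C)$.
\end{lemma}
\begin{proof}
We first show that each conjugate $M'=\gamma M\gamma^{-1}$ is commensurable with $M$. It is abelian and normalized by $G'=G\cap\gamma G\gamma^{-1}$, and $M'\cap G$ has finite index in it. Suppose that $1\neq b\in\pi(M'\cap G)$. Since $(b-1)\cdot M$ is infinite, there is $m\in M\cap G'$ with $(b-1)\cdot m\ne0$. This element is a commutator of $m$ with an element of $M'$, so it lies in $M'$. It is therefore fixed by $\pi(M'\cap G)$, which must then be finite. Thus $M\cap M'$ has finite index in $M'$. Replacing $\gamma$ by $\gamma^{-1}$ shows that it has finite index in $M$ as well.

Let $\mathcal{F}$ be a finite set of conjugates of $M$ that contains $M$ and is invariant under conjugation by $G$. Every finite set of conjugates lies in such an $\mathcal F$. Let $P$ be the group generated by the members of $\mathcal{F}$, and let $M_1$ be their intersection. Then $M_1$ is normal in $G$ and central in $P$. The kernel $G_1$ of the conjugation action of $G$ on the finite set $\bigsqcup_{M'\in\mathcal{F}}M'/M_1$ has finite index.

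The actions of $P$ and $G_1$ on the connected locally finite graph $M_1\backslash\Lambda$ commute, and $G_1$ has finitely many orbits there. An automorphism commuting with $G_1$ is determined by the images of orbit representatives. So it has bounded displacement, and only finitely many such automorphisms obey a given bound. Therefore the image $\overline{P}$ of $P$ in the symmetric group of $M_1\backslash G$ has finite conjugacy classes. It is generated by finitely many elements of finite order, so it is finite by Dietzmann's lemma. Since $G$ normalizes $P$, the $P$-orbits in $\Lambda$ are the left cosets of a subgroup of $G$. This subgroup has the form $\pi^{-1}(C_{\mathcal F})$ with $C_{\mathcal F}$ finite.

It remains to bound $|C_{\mathcal F}|$ independently of $\mathcal F$, for then the directed union $C$ of these groups is as required. The graph $P\backslash\Lambda$ is infinite, connected and locally finite. So it contains an infinite simple path, which lifts to $\Lambda$. Two vertices of the lift lie in the same coset of $G_1$. After a translation, we get a path $1=g_0,\ldots,g_n$ with $n\geq1$ and $g_n\in G_1$ for which the cosets $\pi(g_i)C_{\mathcal F}$ are distinct. Let $\rho$ be the path from $1$ to $m$ given by (P2). Then $m\in M_1$ and $m(1)\neq0$. At most three vertices of $\rho$ project to any one coset of $C_{\mathcal F}$.

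For $\gamma\in P$ the path $\gamma(\rho)$ joins $\gamma(1)$ to $m\gamma(1)$, so the lamp at $1$ changes along it. By (P1), some vertex $g$ of $\rho$ satisfies $\pi(\gamma(g))\in R^{-1}$. For fixed $g$, the point $\pi(\gamma(g))$ depends only on the image of $\gamma$ in $\overline{P}$. As this image runs over $\overline{P}$, the point is uniformly distributed in $\pi(g)C_{\mathcal F}$, because $\overline P$ is transitive on $M_1\backslash g\pi^{-1}(C_{\mathcal F})$. Averaging over $\overline{P}$, we obtain
\[
1\le\sum_{g\in\rho}\frac{|R^{-1}\cap\pi(g)C_{\mathcal F}|}{|C_{\mathcal F}|}\le\frac{3|R|}{|C_{\mathcal F}|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_A_finite}
The group $A$ is finite.
\end{lemma}
\begin{proof}
Otherwise $M$ contains an element $m$ of infinite order. Each $\varphi_x$ fixes $1$ and permutes the $\overline{M}$-orbits, so it preserves $\pi^{-1}(C)$. The finitely many sections of $m^{\pm1}$ therefore generate a virtually abelian group. This group is closed under sections, so it is bireversible by Lemma~\ref{lem_basic}. This contradicts Klimann's theorem.
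\end{proof}

\begin{lemma}\label{lem_piecewise}
The group $B$ is piecewise bireversible.
\end{lemma}
\begin{proof}
We begin by constructing a bireversible action of $B$. Choose a normal subgroup $B'\le B$ of finite index with $B'\cap C=1$. Choose a normal subgroup $G'\le G$ of finite index that fixes all letters and such that $\pi(G')$ and all $\pi(\varphi_x(G'))$ lie in $B'$. Put $M_0=M\cap G'$ and $B_0=B\cap G'$. Then $(b-1)\cdot M\le M_0$ for $b\in B_0$, and $\varphi_x(M_0)\le\pi^{-1}(B'\cap C)=M$. The homomorphisms $f_x=\pi\varphi_x:B_0\to B$ satisfy
\begin{equation}\label{eqn_semilinear}
\varphi_x(b\cdot m)=f_x(b)\cdot\varphi_x(m),\qquad b\in B_0,\ m\in M_0.
\end{equation}

The group $\Gamma$ acts on the connected locally finite graph $\overline{M}\backslash\Lambda$, whose vertex set is $B/C$. For $b\in B_0$ and $y\in B/C$ we have $\varphi_x(by)=f_x(b)\varphi_x(y)$. The group $B_0$ acts freely on $B/C$. Pick one coset $y$ in each orbit, with $C$ among the chosen cosets. For each of them pick a bijection $\Psi_x:y\to\varphi_x(y)$, with $\Psi_x(1)=1$. The rule $\Psi_x(bk)=f_x(b)\Psi_x(k)$, $b\in B_0$, extends these to a bijection $\Psi_x$ of $B$ that induces $\varphi_x$ on $B/C$ and equals $f_x$ on $B_0$. In particular, $f_x$ is injective and its image has finite index.

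For each $x\in X$, apply (\ref{eqn_induced}) to $\Psi_x$ and $B_0$, and combine the resulting alphabets. Each section map induces an automorphism of $\overline{M}\backslash\Lambda$ that fixes the vertex $C$. It thus preserves the preimages in $B$ of the balls around $C$, which are finite. So we have a bireversible action of $B$. Each $\Psi_x$ is one of its section maps, and its kernel $N$ satisfies $N\le B_0$ and $f_x(N)\le N$. Let $Y$ be a Cayley graph given by Lemma~\ref{lem_basic} for this action.

We now find a tree on which $N$ acts freely. Let $x\in X$ and $m\in M$. By (\ref{eqn_semilinear}), Lemma~\ref{lem_cocycles} applies to the map $f_x(b)\mapsto\varphi_x((b-1)\cdot m)$. It gives a function $\mu:B\to A$ with
\begin{equation}\label{eqn_mu}
\varphi_x((b-1)\cdot m)=(f_x(b)-1)\cdot\mu,\qquad b\in B_0.
\end{equation}
Let $x$ run over $X$, let $m$ run over representatives of $M/M_0$, and let $t$ run over representatives of the cosets $f_x(B_0)t$. Lemma~\ref{lem_cocycles} then supplies finitely many cuts. Let $T$ be the tree obtained from them and $Y$ by Lemma~\ref{lem_tree}. Let $N_0$ be the set of elements of $N$ that fix a vertex of $T$. Since $f_x(n)=\Psi_xn\Psi_x^{-1}$ in $\Aut(Y)$, we have $f_x(N_0)\subset N_0$.

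Take $n\in N_0$, put $n'=f_x(n)$, and let $\mu$ correspond to $x$ and to one of the representatives $m$. For $c\in f_x(B_0)$, the value $\mu(n'^{-i}c^{-1}t)$ is determined by which of our cuts contain $cn'^i$. By Lemma~\ref{lem_tree} and the finiteness of $A$, the function $\mu$ is constant outside a finite set on each orbit $\langle n'\rangle k\subset B$. Since $(n'-1)\cdot\mu$ has finite support, $\mu$ is constant on all but finitely many of these orbits. So $\mu$ is the sum of an $n'$-invariant function and an element of $M$, and (\ref{eqn_mu}) gives
\[
\varphi_x((n-1)\cdot m)\in(n'-1)\cdot M.
\]
By (\ref{eqn_semilinear}) the same holds for $m\in M_0$, and hence for all $m\in M$.

Thus the set $\{(n-1)\cdot m: n\in N_0,\ m\in M\}$ is closed under sections. It lies in $M_0$, so it fixes all letters. As $G$ acts faithfully, this set is $\{0\}$, and so $N_0=\{1\}$. The action on $T$ now splits $B$ as a finite graph of groups with finite edge groups, and all vertex groups meet $N$ trivially.
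\end{proof}

The theorem and its corollaries now follow.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The first statement is given by Lemmas~\ref{lem_A_finite} and~\ref{lem_piecewise}. The other two follow from Lemmas~\ref{lem_finite_state}, \ref{lem_faithful} and~\ref{lem_basic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_nilpotent}]
Virtually cyclic groups are virtually free. Any other finitely generated virtually nilpotent group is one-ended, has polynomial growth and has an element of infinite order. By Klimann's theorem it is not piecewise bireversible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_solvable}]
Finite abelian groups act faithfully on inert letters, which covers derived length $1$. Put $W_1=\Z_3\wr\Z$ and $W_{k+1}=\Z_3\wr W_k$. These groups are bireversible by Theorem~\ref{thm_main}. Their derived lengths start at $2$ and increase by at most one at each step. The lengths are unbounded, because $W_k$ contains every group of order $3^k$ by the Kaloujnine--Krasner embedding.
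\end{proof}

\section{Proof of Theorem~\ref{thm_exceptional}}

Let $B=F'\times F''$, where both factors are free of rank $3$. The factors are bireversible \cite{VV}, and hence so is $B$. Let $A$ be exceptional, and suppose that $G=A\wr B$ has a faithful bireversible action. By Lemma~\ref{lem_exceptional} we have $kA=\{0,a\}$ for some $k$ and some $a\neq0$. We keep the notation of the second half of Section~\ref{sec_main}, with this choice of $a$.

We identify $V=kM$ with the group algebra $\F_2[B]$ by $a\delta_b\mapsto b$. Since $B$ is orderable, this algebra has no zero divisors, and its only units are the elements of $B$. Since $B$ is torsion-free, $C=1$. So $\Gamma$ acts on the Cayley graph $Y=M\backslash\Lambda$ of $B$, and $\pi$ is equivariant. We write $\gamma(b)$ for this action.

\begin{lemma}\label{lem_linear}
There is a homomorphism $\Gamma\to\Aut(M)$, $\gamma\mapsto L_\gamma$, such that $L_g(m)=\pi(g)\cdot m$ for $g\in G$ and $L_{\varphi_x}=\varphi_x$ on $M_0$. It preserves $V$, and there is a finite set $R'\subset B$ with
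\begin{equation}\label{eqn_range}
\supp L_\gamma(b)\subset\gamma(b)R'\qquad\mbox{for all }\gamma\in\Gamma\mbox{ and }b\in B\subset V.
\end{equation}
\end{lemma}
\begin{proof}
Given $\gamma$, choose a normal subgroup $G_\gamma\le G$ of finite index with $\gamma G_\gamma\gamma^{-1}\le G$. Since $M$ is the kernel of the action of $G$ on $Y$, the element $\gamma$ conjugates $M\cap G_\gamma$ into $M$. For $b\in B\cap G_\gamma$ put $f_\gamma(b)=\pi(\gamma b\gamma^{-1})$. This element acts on $Y$ as $\gamma b\gamma^{-1}$, so $f_\gamma$ is injective with image of finite index. As $B$ is one-ended, Lemma~\ref{lem_cocycles} gives for each $m\in M$ an element $L_\gamma(m)\in M$ with
\begin{equation}\label{eqn_L}
\gamma\,\bigl((b-1)\cdot m\bigr)\,\gamma^{-1}=(f_\gamma(b)-1)\cdot L_\gamma(m),\qquad b\in B\cap G_\gamma.
\end{equation}
It is already determined by (\ref{eqn_L}) for $b$ in any subgroup of finite index. This uniqueness shows that $L_\gamma$ is additive, that $L_{\gamma\gamma'}=L_\gamma L_{\gamma'}$, and that $L_g$ and $L_{\varphi_x}$ are as stated. Every automorphism of $M$ preserves $kM$.

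Replacing $\gamma$ by $\gamma b$, it suffices to prove (\ref{eqn_range}) for $b=1$. Let $y\in\supp L_\gamma(a\delta_1)$. For all but finitely many $b\in B\cap G_\gamma$, the function $(1-f_\gamma(b))\cdot L_\gamma(a\delta_1)$ is non-zero at $y$. For such a $b$, take any path from $1$ to $b$ in $Y$, lift it to $\Lambda$, and apply (P2). By (\ref{eqn_L}), the lamp at $y$ changes along the $\gamma$-image of the resulting path. By (P1), every path from $\gamma(1)$ to $\gamma(b)$ in $Y$ therefore meets $yR^{-1}$.

This holds for infinitely many $b$, and $Y$ is one-ended. So $y^{-1}\gamma(1)$ lies in $R^{-1}$ or in a finite component of its complement. The union of these sets is finite and does not depend on $\gamma$.
\end{proof}

The next lemma adapts a standard geometric argument for the triviality of units in group algebras; compare \cite{De}.

\begin{lemma}\label{lem_basis}
There is a subgroup $\Gamma_0\ge G$ of index at most $2$ in $\Gamma$ such that $L_\gamma$ permutes the basis $B$ of $V$ for every $\gamma\in\Gamma_0$.
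\end{lemma}
\begin{proof}
We use two rigidity theorems. By \cite[Theorem~B]{KKL}, a self-quasi-isometry of a product of two regular trees of degree at least $3$ is, up to exchanging the factors, at bounded distance from a product of quasi-isometries. All bounds depend only on the original constants. So the subgroup $\Gamma_0$ that does not exchange the factors quasi-acts coboundedly on the Cayley tree of $F'$. By \cite[Theorem~1]{MSW}, such a quasi-action is quasi-conjugate to an isometric action on a locally finite tree $T$.

Passing to the union of all lines in $T$, we may assume that $T$ has no leaves. We obtain a map $q$ from $B$ to the vertices of $T$, which is the projection to $F'$ followed by a quasi-isometry, such that $d(q(\gamma(b)),\gamma q(b))$ is uniformly bounded. Elements of $F''$ have bounded displacement on $T$, so they fix all ends and act trivially. The torsion-free group $F'$ acts properly, so it acts freely on the points of $T$.

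For $m\in V$ put
\[
\Sigma(m)=\{\gamma q(1):\ \gamma\in\Gamma_0,\ 1\in\supp L_\gamma^{-1}(m)\}.
\]
By (\ref{eqn_range}), for each $\gamma$ occurring here the point $\gamma(1)$ is uniformly close to $\supp m$. So $\Sigma(m)$ is finite. It is non-empty if $m\ne0$, and
\[
\Sigma(L_\gamma(m))=\gamma\Sigma(m),\qquad \Sigma(m+m')\subset\Sigma(m)\cup\Sigma(m').
\]
In particular, a vertex lying in exactly one of the sets $\Sigma(m_i)$ lies in $\Sigma(\sum_i m_i)$.

We also have $\Sigma(\xi m)=\Sigma(m)$ for $0\neq\xi\in\F_2[F'']$. The inclusion $\subset$ holds because $F''$ acts trivially on $T$. For the converse, fix $\gamma\in\Gamma_0$ and consider
\[
m\mapsto\sum_{b\in F''}\bigl(L_{b\gamma}^{-1}(m)\bigr)(1)\;b.
\]
The sum is finite by (\ref{eqn_range}), and this is a homomorphism of left $\F_2[F'']$-modules $V\to\F_2[F'']$. If it does not vanish at $m$, then it does not vanish at $\xi m$. Since $b\gamma q(1)=\gamma q(1)$ for $b\in F''$, the converse follows.

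Let the set $\Sigma(1)$ have diameter $2r$ and center $c$, which is a vertex or the midpoint of an edge. Write $0\neq m\in V$ as $\sum_{b\in I}b\xi_b$, with $I\subset F'$ and $0\ne\xi_b\in\F_2[F'']$. The sets $\Sigma(b\xi_b)=b\Sigma(1)$ have distinct centers $bc$. Suppose that $|I|\ge2$, and choose $b_1,b_2\in I$ with $d(b_1c,b_2c)$ maximal. Then $b_1c$ and $b_2c$ are endpoints of the convex hull of the centers.

There is $y_i\in b_i\Sigma(1)$ at distance $r$ from $b_ic$ such that $[b_ic,y_i]$ meets this hull only in $b_ic$. Indeed, if $r>0$, then $b_i\Sigma(1)$ has points at distance $r$ from its center in two different directions. The distance from $y_i$ to every other center exceeds $r$, so $y_i\in\Sigma(m)$. Also $d(y_1,y_2)>2r$. Hence $\Sigma(m)$ can have diameter $2r$ only if $|I|=1$.

For $\gamma\in\Gamma_0$ and $b\in B$, the set $\Sigma(L_\gamma(b))=\gamma b\Sigma(1)$ has diameter $2r$. So $\supp L_\gamma(b)$ projects to a single point of $F'$. By symmetry it projects to a single point of $F''$, and therefore $L_\gamma(b)\in B$.
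\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_exceptional}]
Let $H=\{\gamma\in\Gamma_0:L_\gamma(1)=1\}$. By (\ref{eqn_range}), the orbits of $H$ on the basis $B$ are finite. Let $\omega\in\F_2[B]$ be the sum of the elements of a finite $H$-invariant set with at least two elements. Lemma~\ref{lem_basis} gives $\Gamma_0=BH$, so $L_\gamma(b\omega)=L_{\gamma b}(\omega)=L_\gamma(b)\omega$ for $\gamma\in\Gamma_0$ and $b\in B$. That is, right multiplication by $\omega$ commutes with $\Gamma_0$.

Let $\sigma$ run over representatives of the cosets $\sigma\Gamma_0$ in $\Gamma$. Choose a normal subgroup $B_1\le B$ of finite index with $B_1\le G_\sigma$ and $f_\sigma(B_1)\le B_0$ for each $\sigma$. The kernel $V_1$ of $\F_2[B]\to\F_2[B/B_1]$ is spanned by the elements $(b-1)m$ with $b\in B_1$ and $m\in V$. As $L_\sigma((b-1)m)=(f_\sigma(b)-1)\cdot L_\sigma(m)$, we have $L_\sigma(V_1)\subset M_0$.

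The ring $\F_2[B/B_1]$ is finite, so $m=\omega^j-\omega^i\in V_1$ for some $i<j$. Since $\omega$ is neither zero nor a unit, $m\ne0$. For $\gamma\in\Gamma_0$ we have $L_\gamma(m)=L_\gamma(1)\,m\in V_1$. Consequently the whole orbit $\{L_\gamma(m):\gamma\in\Gamma\}$ lies in $M_0$. It therefore fixes all letters, and it is closed under sections by Lemma~\ref{lem_linear}. So $m$ acts trivially on $X^{*}$, which contradicts faithfulness.
\end{proof}

\begin{remark}
Let $F_n$ denote the free group of rank $n$. The group $\Z_2\wr(F_3\times F_3)$ has a subgroup of index $2$ isomorphic to $\Z_2^2\wr(F_5\times F_3)$, which is bireversible by Theorem~\ref{thm_main} and \cite{VV}. Thus a group with a bireversible subgroup of index $2$ need not be bireversible.
\end{remark}

\end{document}
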